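\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\oB}{\mathrm B}
\newcommand{\oD}{\mathrm D}
\newcommand{\oO}{\mathrm O}
\newcommand{\oP}{\mathrm P}
\newcommand{\oU}{\mathrm U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Conjugacy theorems for Nash groups]
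{Conjugacy theorems for almost linear Nash groups: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun proved that the maximal elliptic, hyperbolic, unipotent, reductive
and exponential Nash subgroups of an almost linear Nash group each form
one conjugacy class. We prove this, together with the Levi and Iwasawa
decompositions, by matrix arguments which assume no structure theory of
Lie groups or algebraic groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We keep the terminology of \cite{Su}. Nash maps are the smooth
semialgebraic maps, Nash groups are the groups in the category of Nash
manifolds, and Nash subgroups are the semialgebraic subgroups. A Nash
representation of $G$ is a Nash homomorphism $G\to\GL(V)$, with $V$ a
finite dimensional real vector space. If one of these has finite kernel,
$G$ is called almost linear.

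\begin{dfn}\label{types}
An almost linear Nash group is
\begin{itemize}
\item \emph{elliptic} when it is compact;
\item \emph{hyperbolic} when it is Nash isomorphic to some $(\R_+^\times)^n$;
\item \emph{unipotent} when it acts by unipotent operators in some faithful
Nash representation;
\item \emph{reductive} when some Nash representation with finite kernel is
completely reducible;
\item \emph{exponential} when $\{1\}$ is its only elliptic Nash subgroup.
\end{itemize}
We refer to these as the five \emph{types}.
\end{dfn}

The structure theory of \cite{Su} culminates in the following theorem.

\begin{thm}[{\cite[Theorem 1.16]{Su}}]\label{main}
Fix an almost linear Nash group $G$ and one of the five types. Each Nash
subgroup of $G$ of that type lies in a maximal Nash subgroup of that
type, and any two maximal ones are conjugate in $G$.
\end{thm}

Two decompositions accompany it. The unipotent radical $\mathfrak U_G$ is
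the identity component of the common kernel of the irreducible Nash
representations of $G$.

\begin{thm}[{\cite[Theorem 1.17]{Su}}]\label{levi}
If $G$ is an almost linear Nash group, then $G=L\ltimes\mathfrak U_G$ for
every maximal reductive Nash subgroup $L$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.18]{Su}}]\label{iwasawa}
If $G$ is an almost linear Nash group, then multiplication gives a Nash
diffeomorphism $K\times B\to G$ for every maximal elliptic Nash subgroup
$K$ and every maximal exponential Nash subgroup $B$.
\end{thm}

The proofs in \cite{Su} import the Cartan--Malcev--Iwasawa theorem,
Mostow's theorems on fully reducible Lie algebras \cite{Mo3}, the Cartan
and Iwasawa decompositions of semisimple groups, and theorems of Weyl,
Jacobson, Borel--Mostow and Jacobson--Morozov. The purpose of this article
is to prove the three theorems without any of these. We assume the
generalities on semialgebraic sets listed in Section \ref{secnash}, the
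basic correspondence between Lie groups and Lie algebras, averaging over
compact groups, and (only to identify $\mathfrak U_G$) Engel's theorem.
Jordan decompositions and Nash structures on quotients are not needed.

The heart of the matter is Mostow's theorem \cite{Mo2} that a completely
reducible real algebraic group is stable under transposition for some
inner product. The idea of finding the inner product by minimizing the
length of a tensor is due to Cartan and Richardson \cite{Ri}; see also
Kempf--Ness \cite{KN} and Kempf \cite{Ke}. The closest earlier argument is
Donaldson's \cite{Do}. He treats the identity component of the stabilizer
of a vector, assumed to act irreducibly, and shows that if the minimum is
not attained then an invariant subspace appears at infinity. For this he
uses the nonpositive curvature of $\SL_n(\R)/\mathrm{SO}(n)$, its sphere at
infinity, and either a gradient flow or nearest points on level sets. (For
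semisimple groups there are also a geometric proof \cite{DO} and a proof by
real geometric invariant theory \cite{Pe}.)

We keep Donaldson's dichotomy, but replace the geometry by a penalty term
and the two short Lemmas \ref{jensen} and \ref{limit}. These lemmas concern
individual group elements and need only a fixed line. So reducible
representations, centers and disconnected groups require no separate
treatment. A second saving is Lemma \ref{push}, which gives at once the
existence of Levi components, their conjugacy, and the conjugacy of
maximal hyperbolic subgroups. The remaining steps adapt classical
arguments, credited where they occur. Related decompositions of groups
definable in o-minimal structures are found in \cite{Co}.

\section{Nash groups}\label{secnash}

We use the following standard facts (see \cite[Chapter 2]{BCR}).
\begin{itemize}
\item Images and inverse images of semialgebraic sets under semialgebraic
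maps are semialgebraic.
\item A semialgebraic set has finitely many connected components, all
semialgebraic. If it is non-empty, it is a submanifold near some point.
\item A semialgebraic subset of $\R^n$ and its Zariski closure have equal
dimension.
\item A semialgebraic function of $t$ is bounded by a power of $t$ as
$t\to+\infty$. Thus neither $\exp$ nor $\log$ is semialgebraic.
\end{itemize}
By translation, a Nash subgroup is a submanifold near every point, and so
it is closed. Applying this to graphs shows that a homomorphism of Nash
groups with semialgebraic graph is Nash. A closed subgroup of $\R^n$ with
finitely many components is a linear subspace; in particular this holds
for Nash subgroups of $\R^n$.

Write $\oD_n$, $\oU_n$ and $\oB_n=\oD_n\oU_n$ for the groups of positive
diagonal matrices, of unipotent upper triangular matrices, and of upper
triangular matrices with positive diagonal.

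\begin{lem}\label{bounded}
Suppose that all eigenvalues of $x\in\GL(V)$ are positive real numbers. If
$v\in V$ and $\{x^mv\mid m\in\Z\}$ is bounded, then $xv=v$.
\end{lem}
\begin{proof}
On the span of this orbit the powers $x^m$, $m\in\Z$, are bounded. There
$x$ is semisimple with eigenvalues of modulus one, so it is the identity.
\end{proof}

It follows that hyperbolic groups, unipotent groups and Nash subgroups of
$\oB_n$ are exponential. Hyperbolic groups are also reductive, and so are
elliptic groups, by averaging an inner product.

\begin{lem}\label{sub}
Every Nash subgroup $A$ of $\oD_n$ is hyperbolic. If a Nash subgroup $N$ of
$\GL(V)$ consists of unipotent operators, then $\Lie N$ consists of
nilpotent operators and $\exp:\Lie N\to N$ is a homeomorphism.
\end{lem}
\begin{proof}
The subgroup $\log A$ of $\R^n$ is closed with finitely many components, so
it is a subspace. Hence some coordinate projection
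$A\to(\R_+^\times)^{\dim A}$ is bijective, and is a Nash isomorphism.

If $X\in\Lie N$, then all $e^{tX}$ are unipotent, so $X$ is nilpotent. For
$u\in N$, the map $t\mapsto e^{t\log u}$ is polynomial. The inverse image
of $N$ is a Nash subgroup of $\R$ containing $1$, hence is $\R$. So $\log$
maps $N$ to $\Lie N$, and is inverse to $\exp$.
\end{proof}

\begin{lem}\label{rep}
Let $\pi$ be a Nash representation of $H$, and let $X\in\Lie H$. If $H$ is
hyperbolic, then $d\pi(X)$ is diagonalizable over $\R$. If $H$ is
unipotent, then $d\pi(X)$ is nilpotent, and $\pi(H)$ consists of unipotent
operators.
\end{lem}
\begin{proof}
In the first case it suffices to treat $H=\R_+^\times$, since commuting
diagonalizable operators are simultaneously diagonalizable. Write
$\pi(t)=e^{(\log t)T}$. For each complex eigenvalue $\lambda$ of $T$, the
function $t^\lambda$ is semialgebraic. The set where it is real cannot be
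infinite and discrete, so $\lambda\in\R$. A non-trivial Jordan block would
make $t^\lambda\log t$, and hence $\log t$, semialgebraic.

In the second case $t\mapsto\exp(tX)$ is semialgebraic by Lemma \ref{sub}.
So $e^{\lambda t}$ is semialgebraic for each eigenvalue $\lambda$ of
$d\pi(X)$. As before $\lambda$ is real, and then $\lambda=0$. Finally,
$H=\exp(\Lie H)$.
\end{proof}

\section{Cartan decompositions}

Let $V$ be a Euclidean space. For $x\in\End(V)$, write $x^*$ for the
transpose and put $|x|^2:=\tr(xx^*)$. We call a Nash subgroup $G$ of
$\GL(V)$ \emph{self-adjoint} if
\[
\log(g^*g)\in\Lie G\qquad\text{for all }g\in G.
\]
In that case $g^*=(g^*g)g^{-1}\in G$. Put $K:=G\cap\oO(V)$ and
$\fk:=\Lie K$, and let $\fp$ be the space of symmetric elements of
$\Lie G$. The polar decomposition of matrices then gives
\begin{equation}\label{polar}
\Lie G=\fk\oplus\fp,\qquad G=K\exp(\fp),\qquad
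\{g^*g\mid g\in G\}=\exp(\fp).
\end{equation}

This section proves the following form of Mostow's theorem.

\begin{thm}\label{sa}
A Nash subgroup $G$ of $\GL(V)$ which acts completely reducibly on $V$ is
self-adjoint for some inner product.
\end{thm}

The first ingredient is Chevalley's construction.

\begin{lem}\label{chev}
Let $V$ be Euclidean and let $G$ be a Nash subgroup of $\GL(V)$. There are
a representation $\rho$ of $\GL(V)$ on a Euclidean space $W$, with
$\rho(g^*)=\rho(g)^*$, and a line $\R v\subset W$ whose stabilizer contains
$G$ and has the same Lie algebra as $G$.
\end{lem}
\begin{proof}
Let $\GL(V)$ act on the space $P$ of polynomials of degree $\le d$ on
$\End(V)$ by $(gf)(x)=f(xg)$. Let $I\subset P$ consist of those vanishing on
$G$. Take $d$ so large that the zero set of $I$ is the Zariski closure $Z$
of $G$. The stabilizer of $I$ contains $G$. It lies in $Z$, since $gI=I$
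implies $f(g)=(gf)(1)=0$ for $f\in I$. So its dimension is $\dim G$. Put
$W:=\bigwedge^{\dim I}P$ and $\R v:=\bigwedge^{\dim I}I$. The
representation $W$ embeds in a direct sum of tensor powers of $V$, and we
give it the induced inner product.
\end{proof}

For $\gamma\in\GL(V)$, define the symmetric operator
\[
\Delta(\gamma):=\log(\gamma\gamma^*)-\log(\gamma^*\gamma).
\]

\begin{lem}\label{jensen}
Let $\rho$ be as above, and let $w\in W$ be an eigenvector of
$\rho(\gamma)$. Then $\la d\rho(\Delta(\gamma))w,w\ra\ge0$. If equality
holds, then $w$ is an eigenvector of $d\rho(\log(\gamma^*\gamma))$.
\end{lem}
\begin{proof}
Let $|w|=1$ and $\rho(\gamma)w=cw$. For a symmetric operator $T$, the
spectral theorem and the strict convexity of $\exp$ give
$\la Tw,w\ra\le\log\la e^Tw,w\ra$, with equality only when $w$ is an
eigenvector of $T$. Thus
\begin{align*}
\la d\rho(\log(\gamma^*\gamma))w,w\ra&\le\log|\rho(\gamma)w|^2=\log c^2,\\
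-\la d\rho(\log(\gamma\gamma^*))w,w\ra&\le\log|\rho(\gamma)^{-1}w|^2=-\log c^2.
\end{align*}
Both assertions follow on adding these inequalities.
\end{proof}

\begin{lem}\label{limit}
Let $g\in\GL(V)$, and let $t_m\in\GL(V)$ be a sequence with $|t_m|=1$ which
converges to $t\in\End(V)$. If
\[
\tr\bigl(t_m\,\Delta(t_m^{-1}gt_m)\,t_m^*\bigr)\ge0\qquad\text{for all }m,
\]
then $g$ preserves the subspace $tV$.
\end{lem}
\begin{proof}
The singular value decomposition of $t_m^{-1}gt_m$ provides orthonormal
bases $(u_j)$, $(u_j')$ and numbers $\lambda_j>0$, all depending on $m$,
such that
\begin{equation}\label{svd}
gt_mu_j=\lambda_jt_mu_j'.
\end{equation}
Put $a_j:=|t_mu_j|^2$ and $b_j:=|t_mu'_j|^2$. Then $\sum a_j=\sum b_j=1$,
and the hypothesis reads $\sum(b_j-a_j)\log\lambda_j^2\ge0$. Taking lengths
in \eqref{svd}, we see that $\log\lambda_j^2$ differs from $\log(a_j/b_j)$
by at most a constant $C$ depending only on $g$. Therefore
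\begin{equation}\label{entropy}
\sum_j(a_j-b_j)\log\frac{a_j}{b_j}\le 2C.
\end{equation}
Every term of this sum is non-negative.

Pass to a subsequence along which $u_j\to e_j$ and $u_j'\to e_j'$ for all
$j$. Suppose $te_j\ne0$. Then $a_j$ has a positive limit, so by
\eqref{entropy} the limit of $b_j$ is positive too. Hence $\lambda_j$ is
bounded, and \eqref{svd} gives $gte_j\in\R\,te_j'$. The vectors $te_j$ span
$tV$, so $gtV\subset tV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sa}]
Write $V=\bigoplus V_i$ with each $V_i$ irreducible, and choose an inner
product making this sum orthogonal. Take $\rho$ and $v$ from Lemma
\ref{chev}. The group $S:=\prod\SL(V_i)$ is closed in $\End(V)$. So for each
integer $m\ge1$ the function
\[
s\mapsto|\rho(s)^{-1}v|^2+\frac1m|s|^2
\]
attains its minimum on $S$, say at $s_m$. Put $w_m:=\rho(s_m)^{-1}v$.
Differentiating along $s_me^{\tau X}$ at $\tau=0$ gives
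\begin{equation}\label{crit}
\la d\rho(X)w_m,w_m\ra=\frac1m\tr(s_mXs_m^*)
\qquad\text{for all symmetric }X\in\Lie S.
\end{equation}
If $\gamma$ preserves each $V_i$, then so does $\Delta(\gamma)$, with trace
zero on each. So \eqref{crit} applies to $X=\Delta(\gamma)$.

Suppose that $|s_m|\to\infty$. Along a subsequence, $t_m:=s_m/|s_m|$
converges to some $t\neq0$. For $g\in G$, the element
$\gamma=s_m^{-1}gs_m=t_m^{-1}gt_m$ fixes the line $\R w_m$. By Lemma
\ref{jensen} and \eqref{crit}, the hypothesis of Lemma \ref{limit} holds.
Hence $G$ preserves $tV$, and also each $tV_i=tV\cap V_i$. Now $tV_i\ne V_i$,
because $\det(t_m|_{V_i})=|s_m|^{-\dim V_i}\to0$. Irreducibility forces
$tV_i=0$ for all $i$, a contradiction.

So a subsequence of $(s_m)$ converges to some $s\in S$. Put
$w:=\rho(s)^{-1}v$. In the limit, \eqref{crit} says that
$\la d\rho(X)w,w\ra=0$ for all symmetric $X\in\Lie S$. Take
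$X=\Delta(\gamma)$ with $\gamma\in s^{-1}Gs$. By the equality case of Lemma
\ref{jensen}, $\log(\gamma^*\gamma)$ lies in the Lie algebra of the
stabilizer of $\R w$, which is $\Lie(s^{-1}Gs)$. Thus $s^{-1}Gs$ is
self-adjoint. Equivalently, $G$ is self-adjoint for the inner product
$\la s^{-1}\,\cdot\,,s^{-1}\,\cdot\,\ra$.
\end{proof}

\section{Reductive Nash groups}

With Theorem \ref{sa} in hand, the classical Casimir operator argument
applies directly to a reductive group.

\begin{prp}\label{fix}
A Nash action of a reductive Nash group $R$ by affine maps on a non-empty
finite dimensional real affine space $E$ has a fixed point.
\end{prp}
\begin{proof}
We may assume that $E$ has no proper non-empty invariant affine subspace.
A finite normal subgroup of $R$ fixes the barycenter of any of its orbits.
Its fixed points form an invariant affine subspace, so it acts trivially.
By Theorem \ref{sa}, we may therefore assume that $R$ is a self-adjoint
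subgroup of some $\GL(V)$, with $\Lie R=\fk\oplus\fp$.

Realize $E$ as a hyperplane $\{\ell=1\}$ in a vector space $\hat E$, where
$\ell$ is linear. The action extends to a Nash representation $\pi$ on
$\hat E$ which preserves $\ell$. Take orthonormal bases $(P_i)$ of $\fp$ and
$(Q_j)$ of $\fk$. The bases $(P_i,Q_j)$ and $(P_i,-Q_j)$ are dual for the
$R$-invariant form $\tr(XY)$ on $\Lie R$. Hence
\[
\Omega:=\sum_id\pi(P_i)^2-\sum_jd\pi(Q_j)^2
\]
commutes with $\pi(R)$. For large $m$ we have
$\hat E=\ker\Omega^m\oplus\Omega^m\hat E$, and $\ell$ vanishes on the second
summand. So $\ker\Omega^m$ meets $E$, and by minimality it contains $E$.
Thus $\Omega$ is nilpotent and $\tr\Omega=0$.

In an eigenbasis of $P_i$, we have $P_i\in\Lie(R\cap\oD_n)$. So $d\pi(P_i)$
is diagonalizable over $\R$, by Lemmas \ref{sub} and \ref{rep}. Each
$d\pi(Q_j)$ is skew for an inner product invariant under $R\cap\oO(V)$.
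Therefore $\tr\Omega=0$ forces $d\pi=0$. Then $\pi(R)$ is finite, and it
fixes a barycenter.
\end{proof}

\begin{cor}\label{cr}
A reductive Nash group acts completely reducibly in each of its Nash
representations. In particular, its image there is reductive.
\end{cor}
\begin{proof}
The group acts by conjugation on the affine space of projections onto a
given invariant subspace. The kernel of a fixed projection is an invariant
complement.
\end{proof}

\section{Levi decompositions}

Given a flag $0=F_0\subset F_1\subset\dots\subset F_r=V$, put
\[
J_k:=\{x\in\End(V)\mid xF_i\subset F_{i-k}\text{ for all }i\}\qquad(k\ge1),
\]
where $F_i=0$ for $i<0$. The next lemma is proved by the induction familiar
from the conjugacy theorems of Malcev and Mostow \cite{Mo3}. We do not
require $H\cap U$ to be trivial, and this is why it also yields existence.

\begin{lem}\label{push}
Let $H$ be a Nash subgroup of $\GL(V)$ preserving the flag, and let $U$ be a
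Nash subgroup of $1+J_1$ normalized by $H$. For every reductive Nash
subgroup $R$ of $HU$, there is $u\in U$ with $u^{-1}Ru\subset H$.
\end{lem}
\begin{proof}
Put $U_k:=U\cap(1+J_k)$, so that $U_1=U$ and $U_r=\{1\}$. It suffices to
show that if $R\subset U_kH$, then a $U_k$-conjugate of $R$ lies in
$U_{k+1}H$.

The map $\delta:U_k\to J_k/J_{k+1}$, $u\mapsto u-1$, is a Nash homomorphism
with kernel $U_{k+1}$, and it commutes with conjugation by $H$. The images
$\delta(U_k)$ and $\delta(H\cap U_k)$ are Nash subgroups, hence $H$-stable
linear subspaces. Let $U_kH$ act on $E:=\delta(U_k)/\delta(H\cap U_k)$ by
\[
(uh)\cdot e:=\delta(u)+heh^{-1}\qquad(u\in U_k,\ h\in H).
\]
This is well defined, since $H\cap U_k$ has zero image in $E$ and acts
trivially on $E$ by conjugation. It is an affine action with semialgebraic
graph, so it is Nash. The subgroup $U_k$ is transitive, and the stabilizer
of $0$ is $U_{k+1}H$. By Proposition \ref{fix}, $R$ fixes a point $u\cdot0$
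with $u\in U_k$. Then $u^{-1}Ru\subset U_{k+1}H$.
\end{proof}

From here to the end of Section \ref{secconj}, $G$ is a Nash subgroup of
$\GL(V)$, and $(F_i)$ is a composition series of $V$ under $G$. Put
$U:=G\cap(1+J_1)$, a normal unipotent Nash subgroup of $G$.

\begin{prp}\label{linlevi}
There is a reductive Nash subgroup $L$ with $G=L\ltimes U$. Every reductive
Nash subgroup of $G$ has a $U$-conjugate inside $L$.
\end{prp}
\begin{proof}
Choose a complement of $F_{i-1}$ in $F_i$ for each $i$. For an invertible
operator $g$ preserving the flag, let $\sigma(g)$ be its block diagonal
part. Then $\sigma$ is a Nash homomorphism with kernel $1+J_1$. The group
$\sigma(G)$ is irreducible on each block, hence reductive, and it lies in
$G(1+J_1)$. Lemma \ref{push}, applied to the pair $(G,1+J_1)$, gives
$u\in1+J_1$ with
\[
L:=u^{-1}\sigma(G)u\subset G.
\]
Since $\sigma$ maps $L$ bijectively onto $\sigma(G)$, we have
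$G=L\ltimes U$. The second assertion is Lemma \ref{push} for the pair
$(L,U)$.
\end{proof}

\section{Iwasawa decompositions}

By Corollary \ref{cr} and Theorem \ref{sa}, we may fix an inner product for
which $L$ is self-adjoint. Put $K:=L\cap\oO(V)$, and write
$\fl:=\Lie L=\fk\oplus\fp$ as in \eqref{polar}. We use the standard
triangular basis (cf.\ \cite[Section 3.4]{Hi}), arranged to accommodate $U$.

\begin{prp}\label{kan}
There is an orthonormal basis $e_1,\dots,e_n$ of $V$ for which the groups
\[
A:=G\cap\oD_n,\qquad N:=G\cap\oU_n,\qquad B:=G\cap\oB_n
\]
satisfy $B=A\ltimes N$, and multiplication $K\times B\to G$ is a Nash
diffeomorphism.
\end{prp}
\begin{proof}
The spaces $V_i:=F_i\cap F_{i-1}^\perp$ are $L$-stable, because $L^*=L$. Let
$\fa$ be a maximal abelian subspace of $\fp$. Pick $a\in\fa$ on which the
distinct weights of $\fa$ in $V$ take distinct values. Then $a$ and $\fa$
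have the same centralizer. In each $V_i$ take an orthonormal basis of weight
vectors, listed by non-increasing eigenvalue of $a$. Concatenate these bases
in the order $i=1,\dots,r$. Then $U\subset N$ and $\fa\subset\Lie A$.

Write $\fl=\fl_-\oplus\fl_0\oplus\fl_+$ according to the sign of the
eigenvalues of $\ad a$. Elements of $\fl_+$ preserve each $V_i$ and raise
the eigenvalues of $a$, so $\fl_+\subset\Lie N$. If $x\in\fl_-$, then
$x=(x-x^*)+x^*\in\fk+\fl_+$. The centralizer $\fl_0$ is stable under
transposition and $\fl_0\cap\fp=\fa$, so $\fl_0\subset\fk+\fa$. As a skew
triangular matrix is zero, we obtain
\[
\Lie G=\fl+\Lie U=\fk\oplus\Lie(AN).
\]
So multiplication $K\times AN\to G$ is a local diffeomorphism at $(1,1)$,
and by translation everywhere. It is injective, as $\oO(V)\cap\oB_n=\{1\}$.
Its image is open, and is closed because $K$ is compact and $AN$ is closed.
The image meets every component of $G=K\exp(\fp)U$, since $U$ is connected
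by Lemma \ref{sub}. Hence it is $G$. Finally, $K\cap B=\{1\}$ gives $B=AN$.
\end{proof}

By Lemmas \ref{bounded} and \ref{sub}, the groups $K$, $A$, $N$, $L$, $B$
are respectively elliptic, hyperbolic, unipotent, reductive and exponential.
Moreover $A$, $N$, $B$ and $U$ are homeomorphic to vector spaces.

\section{Elliptic and exponential Nash subgroups}\label{secconj}

For elliptic subgroups we use a convexity argument in the manner of
Mostow's proof of Cartan's theorem (\cite{Mo1}; see also
\cite[Theorem 44.16]{Et}).

\begin{prp}\label{ell}
Every elliptic Nash subgroup $C$ of $G$ has a conjugate inside $K$.
\end{prp}
\begin{proof}
By Proposition \ref{linlevi}, we may assume $C\subset L$. Averaging gives a
positive definite $q$ with $c^*qc=q$ for all $c\in C$. On
$Y:=\{g^*g\mid g\in L\}=\exp(\fp)$, consider
\[
f(y):=\tr(q^{-1}y)+\tr(qy^{-1}).
\]
Both $Y$ and $f$ are invariant under $y\mapsto c^*yc$. Since
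$f(e^X)\to\infty$ as $|X|\to\infty$ in $\fp$, the function $f$ attains its
minimum, say at $g^*g$ with $g\in L$.

By \eqref{polar}, any other point of $Y$ has the form $g^*e^Xg$ with
$0\ne X\in\fp$, and the curve $g^*e^{\tau X}g$ lies in $Y$. If $\mu_j$ are
the eigenvalues of $X$, then computing in an orthonormal eigenbasis gives
\[
f(g^*e^{\tau X}g)=\sum_j\bigl(\alpha_je^{\tau\mu_j}+\beta_je^{-\tau\mu_j}\bigr)
\qquad\text{with }\alpha_j,\beta_j>0.
\]
This is strictly convex in $\tau$, so the minimum point is unique. Hence
$c^*g^*gc=g^*g$ for all $c\in C$, that is, $gCg^{-1}\subset K$.
\end{proof}

For exponential subgroups we look for a fixed flag, as Borel did for complex
groups and Vinberg \cite{Vi} for real ones (see also \cite{Mo4,AB,Su}).

\begin{prp}\label{exp}
Every exponential Nash subgroup $H$ of $G$ is connected and has a conjugate
inside $B$. If $H$ is hyperbolic or unipotent, it has a conjugate inside $A$
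or $N$, respectively.
\end{prp}
\begin{proof}
Put
\[
W:=\bigotimes_{i=1}^n{\textstyle\bigwedge^i}V,\qquad
w:=\bigotimes_{i=1}^n(e_1\wedge\dots\wedge e_i).
\]
The stabilizer in $\GL(V)$ of the point $[w]$ of the projective space
$\oP(W)$ is the upper triangular group. So the orbit $M:=G[w]=K[w]$ is
compact.

Apply Proposition \ref{kan} to $H$ in place of $G$. The compact factor is
trivial. Hence $H$ is connected, and is triangular with positive diagonal in
some basis of $V$. The latter property passes to exterior powers and tensor
products. So $H$ preserves a full flag $(W_j)$ of $W$, and has positive
eigenvalues on $W$.

Let $j$ be least such that $M$ meets $\oP(W_j)$. Choose a linear form $\ell$
on $W_j$ with kernel $W_{j-1}$. For $h\in H$ we have
$\ell\circ h=\chi(h)\ell$ with $\chi(h)>0$. Since $M$ misses
$\oP(W_{j-1})$, the set
\[
\{x\in W_j\mid\ell(x)=1,\ [x]\in M\}
\]
is homeomorphic to $M\cap\oP(W_j)$, so it is compact and non-empty. It is
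preserved by all the operators $\chi(h)^{-1}h$, and by Lemma \ref{bounded}
they fix it pointwise. Thus $H$ fixes $g[w]$ for some $g\in G$. The group
$g^{-1}Hg$ is upper triangular with positive eigenvalues, so it lies in $B$.

Now let $H\subset B=AN$. If $H$ is unipotent, then $H\subset N$ by Lemma
\ref{rep}. If $H$ is hyperbolic, then it is reductive, and Lemma \ref{push}
applies to the pair $(A,N)$ and the flag defined by $e_1,\dots,e_n$.
\end{proof}

\section{Proofs of the theorems in the Introduction}

Let $G$ be any almost linear Nash group. Choose a Nash representation
$\varphi$ with finite kernel, and put $\bar G:=\varphi(G)$. Then
$\varphi:G\to\bar G$ is a finite covering. Denote the subgroups of $\bar G$
constructed above by $\bar K,\bar L,\bar A,\bar N,\bar B,\bar U$.

Put $K:=\varphi^{-1}(\bar K)$ and $L:=\varphi^{-1}(\bar L)$. These are
elliptic and reductive, respectively. Let $A,N,B,U$ be the identity
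components of the inverse images of $\bar A,\bar N,\bar B,\bar U$. The latter
groups are connected and simply connected, so $\varphi$ maps $A,N,B,U$ onto
them by Nash isomorphisms. Hence the decompositions of Propositions
\ref{linlevi} and \ref{kan} lift:
\begin{equation}\label{lift}
G=L\ltimes U,\qquad\text{and}\qquad
K\times B\to G\text{ is a Nash diffeomorphism.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T$ be the one among $K,A,N,L,B$ which corresponds to the given type,
and let $H$ be a Nash subgroup of that type. Then $\varphi(H)$ has the same
type. This is clear in the elliptic case, and is Corollary \ref{cr} in the
reductive case. In the other three cases $H$ has no non-trivial finite
subgroup, so $H\cong\varphi(H)$; moreover $H$ is then connected, by
Proposition \ref{exp}.

By Propositions \ref{linlevi}, \ref{ell} and \ref{exp}, a conjugate of $H$
lies in $\varphi^{-1}(\bar T)$, and therefore in $T$. No conjugate of $T$
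properly contains another, since they have the same dimension and the same
finite number of components. So the maximal Nash subgroups of the given type
are exactly the conjugates of $T$, and $H$ lies in one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{levi}]
The maximal reductive Nash subgroups are the conjugates of $L$. By
\eqref{lift}, it remains to check that $U=\mathfrak U_G$. The composition
factors of $\varphi$ have common kernel $\varphi^{-1}(\bar U)$, so
$\mathfrak U_G\subset U$. Conversely, by Lemma \ref{rep}, $\Lie U$ acts by
nilpotent operators in any irreducible Nash representation of $G$. By
Engel's theorem it kills a non-zero vector, which the connected group $U$
then fixes. As $U$ is normal, its fixed space is $G$-stable, hence is the
whole space. So $U\subset\mathfrak U_G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iwasawa}]
A maximal elliptic and a maximal exponential Nash subgroup have the forms
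$gKg^{-1}$ and $hBh^{-1}$. Write $g^{-1}h=kb$ with $k\in K$ and $b\in B$.
Conjugation by $gk=hb^{-1}$ carries the pair $(K,B)$ to
$(gKg^{-1},hBh^{-1})$, so the assertion follows from \eqref{lift}.
\end{proof}

\end{document}
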